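\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs,parskip}
\usepackage{algorithm,algorithmic}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ri}{ri}

\title{\textbf{\Large Inducing Equilibria at Minimax Rates:\\ Simultaneous Design-and-Play in Constrained Games}}
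\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer who cannot wait for a game to settle must adjust its incentives while the agents are still learning from noisy payoffs. Liu et al.\ (2022) analyzed this single-loop process for a strongly convex design objective. After $k$ rounds, their error bound is $O(k^{-2/3})$ for unconstrained games and $O(k^{-2/7})$ for games on simplices. We determine the optimal rates. With new step sizes, their first algorithm has mean squared error $O(1/k)$ on arbitrary closed convex strategy sets, even if the objective is nonsmooth. On simplices, multiplicative weights with averaged feedback attains $O(1/k)$ in mean square and $O(k^{-1/2})$ in KL divergence, including at degenerate boundary equilibria. We then drop the Lipschitz condition on the designer's gradient estimate, which typically fails when the support of the equilibrium changes. If strong convexity persists under small payoff shifts, a single loop attains $O(k^{-1/2})$, and it attains $O(1/k)$ when the optimal equilibrium is strictly complementary. Each rate holds for the last iterate and is matched by a minimax lower bound.
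\end{abstract}

\section{Introduction}

Tolls, taxes and subsidies act on a population only through its response. A road authority sets prices, drivers reconsider their routes, and the value of the policy is that of the traffic pattern which eventually emerges. Choosing incentives is therefore a bilevel problem with an equilibrium constraint \citep{luo}. In practice the equilibrium is never observed. The agents approach it gradually, guided by payoffs that fluctuate from day to day.

\citet{liu} proposed to let both levels move together. In each round, the agents take one mirror descent step and the designer takes one step along a gradient estimate evaluated at the current play. For a strongly convex objective, their two main theorems bound the error after $k$ rounds by $O(k^{-2/3})$ in unconstrained games and by $O(k^{-2/7})$ in simplex-constrained games.

Since then, the rate $O(1/k)$ has been established for coupled stochastic approximation with unconstrained iterates and Lipschitz drifts \citep{shen,doan,chandak}. Three features of incentive design lie outside that theory. The designer's objective may have kinks, so that its steps stay large near the optimum. Multiplicative weights slows down near the boundary of the simplex. Finally, the gradient estimate jumps whenever an action enters or leaves the support of the equilibrium.

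\textbf{Contribution.} These obstacles lead to the question we study: \textit{how fast can a single loop find the optimal incentive when the problem is constrained and nonsmooth?} Table~\ref{tab:rates} gives our answers.

First, we prove the rate $O(1/k)$ for the first algorithm of \citet{liu} under weaker assumptions than theirs, changing only the step sizes (Theorem~\ref{thm:main}). Second, we reach the same rate on simplices by feeding multiplicative weights with an averaged signal (Theorem~\ref{thm:simplex}). Some change to the update is necessary, since no schedule makes their second algorithm $o(k^{-2/3})$ (Proposition~\ref{prop:raw}). Third, we allow a discontinuous gradient estimate, at the price of assuming that strong convexity survives small payoff shifts (Theorem~\ref{thm:support}). The optimal exponent then falls from $1$ to $1/2$. Theorem~\ref{thm:lower} supplies the matching lower bounds.

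\begin{table}[ht]
\centering\small
\caption{Last-iterate errors. The optimality gap is the mean squared distance to the optimal incentive. Remark~\ref{rem:kl} compares the assumptions for simplices.}
\label{tab:rates}
\begin{tabular}{llccc}
\toprule
Game & Criterion & \citet{liu} & This paper & Lower bound\\
\midrule
Unconstrained & optimality gap & $k^{-2/3}$ & $k^{-1}$ & $k^{-1}$\\
Simplex & optimality gap & $k^{-2/7}$ & $k^{-1}$ & $k^{-1}$\\
Simplex & KL equilibrium gap & $k^{-2/7}$ & $k^{-1/2}$ & $k^{-1/2}$\\
Polytope, changing supports & optimality gap & -- & $k^{-1/2}$ & $k^{-1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Organization.} Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:formulation} states the problem. Section~\ref{sec:algorithm} describes the algorithms, and Section~\ref{sec:convergence} gives their rates and the lower bounds. Section~\ref{sec:extension} treats changing supports. All proofs are in the appendices.

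\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean norm and its operator norm. For a closed convex set $\mathcal C$, the projection is $\Pi_{\mathcal C}$, the normal cone at $x$ is $N_{\mathcal C}(x)$, and the relative interior is $\ri\mathcal C$. On a product of simplices, $\KL(x\|x')=\sum_j x_j\log(x_j/x'_j)$, summed over all coordinates. The letter $C$ denotes a finite constant that is independent of $k$ and may change between occurrences.

\section{Related work}\label{sec:related}

\textbf{Single-Loop Methods.} The exponent $2/3$ in \citep{liu} follows the two-timescale analysis of \citet{hong}. The rate $O(1/k)$ was obtained with a correction step \citep{chen}, with a smooth lower-level solution map \citep{shen}, and with averaged operator estimates \citep{doan}. \citet{huang} removed both smoothness and averaging at a logarithmic cost, and \citet{chandak} removed the logarithm. \citet{sarkar} examine the case of strictly separated timescales. The closest result with constraints is due to \citet{singh}. They project onto polyhedra and, for bounded Markov noise and contractive maps, obtain almost sure distance bounds of order $k^{-1/2}\log k$. All of these results require the designer's drift to be Lipschitz in its own variable, and all use Euclidean updates. The rate $O(1/k)$ for smooth unconstrained problems is thus known. Theorem~\ref{thm:main} goes further by allowing a discontinuous drift and general convex constraints at both levels.

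\textbf{Learning on Simplices.} In a fixed strongly monotone game, projected gradient play converges at the rate $O(1/k)$; see \citep{jordan} and its references. \citet{azizian} showed that last-iterate rates of mirror methods depend on the geometry at the solution and deteriorate for the entropy at the boundary. Proposition~\ref{prop:raw} is a lower bound in this spirit, and Theorem~\ref{thm:simplex} shows how to avoid the slowdown.

\textbf{Changing Active Sets.} Work on constrained lower levels has produced asymptotic convergence to critical points \citep{grontas}, rates for Goldstein stationarity \citep{kornowski}, rates for a barrier-smoothed objective \citep{grigas}, and single-loop methods for nonsmooth problems \citep{suonpera}. We know of no earlier minimax rate for the optimal incentive under noisy payoffs and changing supports.

\textbf{Borrowed Techniques.} Comparing a subgradient iterate with its own past is an idea of \citet{shamir}, and moving-average Lyapunov functions appear in \citep{sebbouh}. Auxiliary sequences also drive the analyses in \citep{huang,chandak}. Our averaged signal is stochastic approximation on Robinson's normal map \citep{robinson}, as used for optimization in \citep{qiu}. The entropic projection onto a truncated simplex comes from \citet{herbster}, and we analyze it through relative smoothness \citep{lu}. The payoff estimator in Section~\ref{sec:extension} adapts Hessian-corrected variance reduction \citep{hapg,tran}.

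\section{Problem Formulation}\label{sec:formulation}

We use the model of \citep{liu}, which covers both atomic and nonatomic games.

\textbf{Game.} Agent $i\in\{1,\dots,n\}$ chooses $x^i$ in a nonempty closed convex set $\cX^i\subseteq\R^{d^i}$. Let $\cX=\prod_i\cX^i$ and $d=\sum_i d^i$. Given an incentive $\theta$, the agent's marginal payoff is $v^i_\theta(x)$, and $v_\theta=(v_\theta^i)_i$. An equilibrium is a point $x_*(\theta)\in\cX$ with
\begin{equation}\label{eq:vi}
\bigl\la v_\theta(x_*(\theta)),\,x-x_*(\theta)\bigr\ra\le0\quad\text{for all }x\in\cX.
\end{equation}
The positive weights $\lambda^i$ of \citep{liu} are absorbed into $v^i_\theta$, which leaves the equilibria unchanged.

\textbf{Incentive Design.} The designer has a compact convex set $\Theta$ of incentives and a cost $f$. It seeks
\[
\theta_*\in\operatorname*{argmin}_{\theta\in\Theta}f_*(\theta),\qquad f_*(\theta)=f\bigl(\theta,x_*(\theta)\bigr).
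\]

\textbf{Stochastic Environment.} In round $k$, the incentive is $\theta_k$ and the agents play $x_k$. They observe one noisy sample $\hat v_k$ of $v_{\theta_k}(x_k)$. Initial points are deterministic.

\section{Algorithm}\label{sec:algorithm}

The designer relies on a surrogate $g(\theta,x)$, which is a subgradient of $f_*$ when $x=x_*(\theta)$. The usual choice comes from implicit differentiation:
\begin{equation}\label{eq:surrogate}
g(\theta,x)=\nabla_\theta f-[\nabla_\theta v]^\top P\bigl(P^\top[\nabla_xv]^\top P\bigr)^{-1}P^\top\nabla_xf,
\end{equation}
with all derivatives evaluated at $(\theta,x)$. The columns of $P$ are an orthonormal basis of the directions in which the equilibrium can move, so $P=I$ in an unconstrained game. After the agents have moved, the designer takes the step
\begin{equation}\label{eq:designer}
\theta_{k+1}=\Pi_\Theta(\theta_k-\alpha_k\hat g_k),
\end{equation}
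where $\hat g_k$ is $g(\theta_k,x_{k+1})$ or a noisy sample of it.

\subsection{Unconstrained Game}

Let each $\psi^i$ be $1$-strongly convex with an $H_\psi$-Lipschitz gradient, and let $\psi(x)=\sum_i\psi^i(x^i)$. The Bregman divergence is $D_\psi(u,x)=\psi(u)-\psi(x)-\la\nabla\psi(x),u-x\ra$. Algorithm~\ref{alg:one} is the first algorithm of \citep{liu}. It was designed for $\cX=\R^d$, but our analysis applies to every closed convex $\cX$.

\begin{algorithm}[ht]
\caption{Design-and-play with mirror descent \citep{liu}}\label{alg:one}
\begin{algorithmic}
\STATE \textbf{Input:} $\theta_0\in\Theta$, $x_0\in\cX$, step sizes $\alpha_k,\beta_k$.
\FOR{$k=0,1,\dots$}
\STATE Each agent sets $x^i_{k+1}=\argmax_{x^i\in\cX^i}\{\beta_k\la\hat v_k^i,x^i\ra-D_{\psi^i}(x^i,x_k^i)\}$.
\STATE The designer applies \eqref{eq:designer}.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Simplex-Constrained Game}

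Now let each $\cX^i$ be a probability simplex. Multiplicative weights needs long steps to approach the boundary and short steps to suppress noise. We give these two tasks to different variables. A score $y_k$ averages the feedback with short steps, and the strategy follows the score with steps of unit length. The strategy is kept in
\[
\cX_\nu=\{x\in\cX: x_j\ge\nu\text{ for all }j\}.
\]

\begin{algorithm}[ht]
\caption{Design-and-play with multiplicative weights and averaged feedback}\label{alg:two}
\begin{algorithmic}
\STATE \textbf{Input:} $\theta_0\in\Theta$, uniform strategies $x_0=y_0$, step sizes $\alpha_k,\beta_k,\eta$, floors $\nu_k$.
\FOR{$k=0,1,\dots$}
\STATE The agents set
\begin{align}
y_{k+1}&=(1-\beta_k)y_k+\beta_k(x_k+\eta\hat v_k),\label{eq:score}\\
x_{k+1}&=\argmax_{x\in\cX_{\nu_{k+1}}}\bigl\{\la y_{k+1}-x_k,x\ra-\KL(x\|x_k)\bigr\}.\label{eq:mw}
\end{align}
\STATE The designer applies \eqref{eq:designer}.
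\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{remark}
Both updates separate across agents, and each agent uses only its own payoffs. Step \eqref{eq:mw} multiplies each coordinate $[x^i_k]_j$ by $\exp([y^i_{k+1}-x^i_k]_j)/Z^i$ and raises the result to $\nu_{k+1}$ if it is smaller. Here $Z^i$ is chosen so that the coordinates sum to one.
\end{remark}

\section{Convergence Analysis}\label{sec:convergence}

We work under three assumptions.

\begin{assumption}\label{as:game}
There are constants $0<m\le L$ such that, for all $\theta,\theta'\in\Theta$ and $x,x'\in\cX$:
\begin{itemize}
\item $\|v_\theta(x)-v_{\theta'}(x')\|\le L(\|x-x'\|+\|\theta-\theta'\|)$.
\item There is an equilibrium $x_*(\theta)$, and $\la v_\theta(x),x_*(\theta)-x\ra\ge m\|x-x_*(\theta)\|^2$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:designer}
Let $s(\theta)=g(\theta,x_*(\theta))$. There are $\mu,M,H>0$ such that, for all $\theta,\theta'\in\Theta$ and $x\in\cX$:
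\begin{itemize}
\item $f_*(\theta')\ge f_*(\theta)+\la s(\theta),\theta'-\theta\ra+\frac\mu2\|\theta'-\theta\|^2$ and $\|s(\theta)\|\le M$.
\item $\|g(\theta,x)-s(\theta)\|\le H\|x-x_*(\theta)\|$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:noise}
Let $\cF_k$ be the history before $\hat v_k$ is drawn.
\begin{itemize}
\item Given $\cF_k$, the error $\xi_k=\hat v_k-v_{\theta_k}(x_k)$ has mean zero and second moment at most $\sigma^2$.
\item Given $\cF_k$ and $\hat v_k$, the same holds for $\hat g_k-g(\theta_k,x_{k+1})$.
\end{itemize}
\end{assumption}

For smooth $\psi$, these conditions follow from those of \citep{liu}, because $D_\psi$ is comparable to the squared distance. They do not require the game to be monotone. They also do not require $s$ to be continuous, so the cost may include a term such as $\|\theta\|_1$. The second part of Assumption~\ref{as:designer} holds for \eqref{eq:surrogate} if the game is strongly monotone, the derivatives are bounded and Lipschitz, and the equilibrium stays in the relative interior of one known face. It can also hold when the support changes.

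\begin{example}[Capacity tolls]
Let $\cX$ be a product of simplices, let $\Phi$ be smooth and strongly concave, and let $v_\theta(x)=\nabla\Phi(x)-B^\top\theta$. Given capacities $u$, take $f(\theta,x)=\Phi(x)-\la\theta,Bx-u\ra+\frac\mu2\|\theta\|^2$. Then $f_*(\theta)=\max_{x\in\cX}f(\theta,x)$. The surrogate $g(\theta,x)=u-Bx+\mu\theta$ satisfies Assumption~\ref{as:designer} wherever the equilibrium lies.
\end{example}

\begin{remark}\label{rem:kl}
On simplices, \citet{liu} state their Lipschitz and stability conditions with the KL divergence in place of the squared distance. Read literally, these conditions are incompatible once an agent has two actions. Their Lipschitz condition, applied against the uniform strategy, makes $v_\theta$ bounded. Their stability condition $\la v_\theta(x),x_*-x\ra\ge\KL(x_*\|x)$ then fails as $x$ approaches a face that excludes $x_*$. We therefore use ordinary Lipschitz continuity, together with the stability condition that theirs implies through Pinsker's inequality.
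\end{remark}

We measure the optimality gap and the equilibrium gap by
\[
\epsilon^\theta_k=\E\|\theta_k-\theta_*\|^2,\qquad\epsilon^x_{k+1}=\E\|x_{k+1}-x_*(\theta_k)\|^2.
\]
Throughout, the step sizes are
\begin{equation}\label{eq:steps}
\alpha_k=\frac{\alpha}{k+k_0},\qquad\beta_k=\frac{\beta}{k+k_0},\qquad\alpha=\frac4\mu,\qquad\eta=\frac m{L^2}.
\end{equation}

\subsection{Unconstrained Game}

\begin{theorem}\label{thm:main}
Let $\cX$ be any product of closed convex sets, and let Assumptions~\ref{as:game}--\ref{as:noise} hold. There is $\tau_0>0$, depending only on $m,L,H_\psi,H,\mu$, with the following property. If $\alpha/\beta\le\tau_0$ and $\beta/k_0\le\min\{1/2,m/(6L^2)\}$, then Algorithm~\ref{alg:one} satisfies
\[
\epsilon^\theta_k=O(1/k),\qquad\epsilon^x_k=O(1/k).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The exponent $2/3$ arises when the agents are charged for every step of the designer. Near a kink these steps are long, but they largely cancel. We therefore compare the agents with the equilibrium of a moving average of the incentives. Convexity controls the distance from $\theta_k$ to this average by the suboptimality of $f_*$, and the designer's own progress pays for that term.

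\subsection{Simplex-Constrained Game}

\begin{theorem}\label{thm:simplex}
Let $\cX$ be a product of simplices, and let Assumptions~\ref{as:game}--\ref{as:noise} hold. There is $\tau_0>0$, depending only on $m,L,H,\mu$, with the following property. If $\alpha/\beta\le\tau_0$, $k_0\ge\beta$ and $\nu_k=1/(d\sqrt{k+1})$, then Algorithm~\ref{alg:two} satisfies
\[
\epsilon^\theta_k=O(1/k),\qquad\epsilon^x_k=O(1/k),\qquad\E\,\KL\bigl(x_*(\theta_k)\,\|\,x_{k+1}\bigr)=O(k^{-1/2}).
\]
\end{theorem}
\begin{proof}
See Appendix~\ref{app:simplex}.
\end{proof}

The theorem requires neither an interior equilibrium nor strict complementarity. The KL gap in \citep{liu} is taken against the equilibrium mixed with the uniform strategy at weight $O(k^{-4/7})$. The proof gives $O(k^{-1/2})$ for that gap as well.

\subsection{Lower Bounds}

The second algorithm of \citep{liu} applies multiplicative weights to the raw feedback and then mixes with the uniform strategy:
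\begin{equation}\label{eq:raw}
x^i_{k+1}=(1-\nu_k)\,\frac{x^i_k\odot\exp(\beta_k\hat v^i_k)}{\|x^i_k\odot\exp(\beta_k\hat v^i_k)\|_1}+\nu_k\,\frac{\mathbf 1}{d^i},
\end{equation}
where $\odot$ is the coordinatewise product. Tuning this rule cannot give Theorem~\ref{thm:simplex}.

\begin{proposition}\label{prop:raw}
There is a problem satisfying Assumptions~\ref{as:game}--\ref{as:noise} on which \eqref{eq:raw}, started from uniform strategies, has $\limsup_k k^{2/3}\epsilon^x_k>0$ for all deterministic sequences $\beta_k\in[0,1/4]$ and $\nu_k\in[0,1]$.
\end{proposition}

The next result applies to every method. A method chooses $k$ pairs $(\theta_j,x_j)$ adaptively, observes the payoffs with Gaussian noise, and outputs $(\hat\theta,\hat x)$. It may know the whole problem, including $f$, $g$ and all Jacobians, except for a constant vector added to the payoffs. Part (c) refers to the setting of Section~\ref{sec:extension}.

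\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ with the following property. For each $k\ge64$ and each bound below, there are two problems such that every method satisfies the bound on at least one of them. The constants in the stated assumptions do not depend on $k$.
\begin{itemize}
\item[(a)] Under Assumptions~\ref{as:game}--\ref{as:noise}, on $\R^2$ or on a simplex, $\E\|\hat\theta-\theta_*\|^2\ge c_0/k$ and $\E\|\hat x-x_*(\hat\theta)\|^2\ge c_0/k$.
\item[(b)] Under the same assumptions on a simplex, $\E\,\KL(x_*(\hat\theta)\|\hat x)\ge c_0/\sqrt k$.
\item[(c)] Under Assumptions~\ref{as:noise} and \ref{as:support} on a simplex, $\E\|\hat\theta-\theta_*\|^2\ge c_0/\sqrt k$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:lower}, which also proves Proposition~\ref{prop:raw}.
\end{proof}

\section{Extensions to Games with Changing Supports}\label{sec:extension}

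When an action enters or leaves the support, the derivative of $x_*(\theta)$ generally jumps. An arbitrarily small error in $x$ can then select the wrong matrix $P$ in \eqref{eq:surrogate}, and the second part of Assumption~\ref{as:designer} fails. We now remove that condition.

Let $\cX$ be a polytope. In this section, $g(\theta,x)$ is given by \eqref{eq:surrogate}, where $P$ spans the directions of the smallest face containing $x$. At a vertex, $g=\nabla_\theta f$. For $b\in\R^d$, let $x(\theta,b)$ be the equilibrium of the shifted game $v_\theta+b$, and let $F(\theta,b)=f(\theta,x(\theta,b))$.

\begin{assumption}\label{as:support}
The maps $v$ and $f$ are continuously differentiable on a neighborhood of $\Theta\times\cX$.
\begin{itemize}
\item On $\Theta\times\cX$, we have $\|\nabla_xv\|\le L$, $\|\nabla_\theta v\|\le L$, $\|\nabla f\|\le L_f$, and $\la h,\nabla_xv\,h\ra\le-m\|h\|^2$ for all $h\in\R^d$.
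\item There is $r>0$ such that $F(\cdot,b)$ is $\mu$-strongly convex on $\Theta$ whenever $\|b\|\le r$.
\end{itemize}
\end{assumption}

The first condition makes the game strongly monotone, so $x(\theta,b)$ exists and is unique. The second is stronger than strong convexity of $f_*=F(\cdot,0)$. It asks that convexity not depend on the exact payoff levels, which the designer sees only through noise.

The idea is to read the current play as the exact equilibrium of a slightly shifted game. The surrogate is then an exact subgradient for that game, whichever face it selects. To keep the shift small, Algorithm~\ref{alg:three} maintains a payoff estimate $w_k$ and corrects it for each move. The correction uses the Jacobians that the designer already needs for \eqref{eq:surrogate}, and it must be passed on to the agents. Write $z_k=(\theta_k,x_k)$ and $v(z_k)=v_{\theta_k}(x_k)$.

\begin{algorithm}[ht]
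\caption{Design-and-play with changing supports}\label{alg:three}
\begin{algorithmic}
\STATE \textbf{Input:} $\theta_0\in\Theta$, $x_0\in\cX$, $w_0=0$, step sizes $\alpha_k,\beta_k,\eta$.
\FOR{$k=0,1,\dots$}
\STATE Set $x_{k+1}=\Pi_\cX(x_k+\eta w_k)$ and $\theta_{k+1}=\Pi_\Theta\bigl(\theta_k-\alpha_kg(\theta_k,x_{k+1})\bigr)$.
\STATE Draw $t_k$ uniformly from $[0,1]$, independently, and let $J_k=\nabla v\bigl(z_k+t_k(z_{k+1}-z_k)\bigr)$.
\STATE Set $w_{k+1}=(1-\beta_k)w_k+\beta_k\hat v_k+J_k(z_{k+1}-z_k)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:support}
Let Assumptions~\ref{as:noise} and \ref{as:support} hold. Run Algorithm~\ref{alg:three} with \eqref{eq:steps}, $\beta=2$ and $k_0\ge80L^2/m^2$.
\begin{itemize}
\item[(i)] We have $\epsilon^x_k=O(1/k)$ and $\epsilon^\theta_k=O(k^{-1/2})$. The constants depend only on $m$, $L$, $L_f$, $\mu$, $r$, $\sigma$, $k_0$, $\|v(z_0)\|$ and the diameter of $\Theta$.
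\item[(ii)] Suppose also that $\nabla v$ and $\nabla f$ are Lipschitz and that the optimal equilibrium is strictly complementary, that is, $v_{\theta_*}(x_*(\theta_*))\in\ri N_\cX(x_*(\theta_*))$. Then $\epsilon^\theta_k=O(1/k)$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:support}.
\end{proof}

On simplices, strict complementarity means that every unused action is strictly worse than the used ones. Part (ii) requires it only at $\theta_*$, and the algorithm need not know whether it holds. We do not know whether a single loop attains the rate in part (i) when only $F(\cdot,0)$ is strongly convex.

{\small
\begin{thebibliography}{99}
\bibitem[Azizian et al.(2021)]{azizian} W. Azizian, F. Iutzeler, J. Malick and P. Mertikopoulos. The last-iterate convergence rate of optimistic mirror descent in stochastic variational inequalities. \emph{COLT}, 2021.
\bibitem[Chandak(2025)]{chandak} S. Chandak. $O(1/k)$ finite-time bound for non-linear two-time-scale stochastic approximation. arXiv:2504.19375, 2025.
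\bibitem[Chen et al.(2022)]{chen} T. Chen, Y. Sun, Q. Xiao and W. Yin. A single-timescale method for stochastic bilevel optimization. \emph{AISTATS}, 2022.
\bibitem[Doan(2024)]{doan} T. T. Doan. Fast nonlinear two-time-scale stochastic approximation: Achieving $O(1/k)$ finite-sample complexity. Preprint, 2024.
\bibitem[Grontas et al.(2024)]{grontas} P. D. Grontas, G. Belgioioso, C. Cenedese, M. Fochesato, J. Lygeros and F. D\"orfler. BIG Hype: Best intervention in games via distributed hypergradient descent. \emph{IEEE Trans. Automat. Control}, 2024.
\bibitem[Herbster and Warmuth(2001)]{herbster} M. Herbster and M. K. Warmuth. Tracking the best linear predictor. \emph{J. Mach. Learn. Res.}, 2001.
\bibitem[Hong et al.(2023)]{hong} M. Hong, H.-T. Wai, Z. Wang and Z. Yang. A two-timescale stochastic algorithm framework for bilevel optimization. \emph{SIAM J. Optim.}, 2023.
\bibitem[Hong and Grigas(2026)]{grigas} T. Hong and P. Grigas. A barrier-metric first-order method for linearly constrained bilevel optimization. arXiv:2605.11476, 2026.
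\bibitem[Huang et al.(2024)]{huang} Y. Huang, Z. Wu, S. Ma and Q. Ling. Single-timescale multi-sequence stochastic approximation without fixed point smoothness. arXiv:2410.13743, 2024.
\bibitem[Jordan et al.(2023)]{jordan} M. I. Jordan, T. Lin and Z. Zhou. Adaptive, doubly optimal no-regret learning in strongly monotone and exp-concave games with gradient feedback. arXiv:2310.14085, 2023.
\bibitem[Kornowski et al.(2024)]{kornowski} G. Kornowski, S. Padmanabhan, K. Wang, Z. Zhang and S. Sra. First-order methods for linearly constrained bilevel optimization. \emph{NeurIPS}, 2024.
\bibitem[Liu et al.(2022)]{liu} B. Liu, J. Li, Z. Yang, H.-T. Wai, M. Hong, Y. Nie and Z. Wang. Inducing equilibria via incentives: Simultaneous design-and-play ensures global convergence. \emph{NeurIPS}, 2022. arXiv:2110.01212.
\bibitem[Lu et al.(2018)]{lu} H. Lu, R. M. Freund and Y. Nesterov. Relatively smooth convex optimization by first-order methods, and applications. \emph{SIAM J. Optim.}, 2018.
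\bibitem[Luo et al.(1996)]{luo} Z.-Q. Luo, J.-S. Pang and D. Ralph. \emph{Mathematical Programs with Equilibrium Constraints}. Cambridge University Press, 1996.
\bibitem[Qiu et al.(2023)]{qiu} J. Qiu, L. Jiang and A. Milzarek. A normal map-based proximal stochastic gradient method: Convergence and identification properties. arXiv:2305.05828, 2023.
\bibitem[Robinson(1992)]{robinson} S. M. Robinson. Normal maps induced by linear transformations. \emph{Math. Oper. Res.}, 1992.
\bibitem[Sarkar and Aggarwal(2026)]{sarkar} D. Sarkar and V. Aggarwal. Nonlinear two-time-scale stochastic approximation: A sharp phase transition and how to beat it. arXiv:2606.14488, 2026.
\bibitem[Sebbouh et al.(2021)]{sebbouh} O. Sebbouh, R. M. Gower and A. Defazio. Almost sure convergence rates for stochastic gradient descent and stochastic heavy ball. \emph{COLT}, 2021.
\bibitem[Shamir and Zhang(2013)]{shamir} O. Shamir and T. Zhang. Stochastic gradient descent for non-smooth optimization. \emph{ICML}, 2013.
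\bibitem[Shen and Chen(2022)]{shen} H. Shen and T. Chen. A single-timescale analysis for stochastic approximation with multiple coupled sequences. \emph{NeurIPS}, 2022.
\bibitem[Shen et al.(2019)]{hapg} Z. Shen, A. Ribeiro, H. Hassani, H. Qian and C. Mi. Hessian aided policy gradient. \emph{ICML}, 2019.
\bibitem[Singh et al.(2026)]{singh} R. Singh, V. S. Borkar and E. Moulines. Finite-time concentration and convergence rates for projected two-time-scale stochastic approximation with Markov noise. arXiv:2609.34791, 2026.
\bibitem[Suonper\"a and Valkonen(2026)]{suonpera} E. Suonper\"a and T. Valkonen. Single-loop approaches to nonsmooth bilevel optimisation. arXiv:2606.19143, 2026.
\bibitem[Tran and Cutkosky(2022)]{tran} H. Tran and A. Cutkosky. Better SGD using second-order momentum. \emph{NeurIPS}, 2022.
\bibitem[Tsybakov(2009)]{tsybakov} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
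\end{thebibliography}}

\appendix

\section{Preliminaries}

We write $\kappa=L/m\ge1$, $\omega=m^2/L^2\le1$, $\bar k=k+k_0$ and $\Pi=\Pi_\cX$. Note that $\eta L\le1$ and $2\eta m-\eta^2L^2=\eta^2L^2=\omega$.

\begin{lemma}\label{lem:lip}
Under Assumption~\ref{as:game}, the equilibrium is unique and $\|x_*(\theta)-x_*(\theta')\|\le\kappa\|\theta-\theta'\|$.
\end{lemma}
\begin{proof}
Let $x=x_*(\theta)$, and let $x'$ be any equilibrium for $\theta'$. Stability and \eqref{eq:vi} give
\[
m\|x-x'\|^2\le\la v_\theta(x'),x-x'\ra\le\la v_\theta(x')-v_{\theta'}(x'),x-x'\ra\le L\|\theta-\theta'\|\,\|x-x'\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rec}
Let $k_0\ge2$ and $p\in(0,1]$. If $a_k\ge0$ and $a_{k+1}\le(1-2/\bar k)a_k+C\bar k^{-1-p}$ for all $k$, then $a_k\le C'\bar k^{-p}$ with $C'=\max\{k_0^pa_0,C\}$.
\end{lemma}
\begin{proof}
By induction, $a_{k+1}\le C'\bar k^{-p}(1-1/\bar k)\le C'(\bar k+1)^{-p}$.
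\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Define a moving average, used only in the analysis, by
\[
\bar\theta_0=\theta_0,\qquad\bar\theta_{k+1}=(1-\beta_k)\bar\theta_k+\beta_k\theta_k.
\]
Then $\bar\theta_{k+1}\in\Theta$ is $\cF_k$-measurable. With $\rho_k=\|\theta_k-\bar\theta_k\|$ and $U_k=\E\rho_k^2$, we have
\begin{equation}\label{eq:avg}
\|\bar\theta_{k+1}-\bar\theta_k\|=\beta_k\rho_k,\qquad\|\theta_k-\bar\theta_{k+1}\|=(1-\beta_k)\rho_k.
\end{equation}
We say that the agents \emph{track with constants} $c\in(0,1]$ and $A\ge1$ if there are finite numbers $V_k\ge0$ and $B$ such that, for all $k$,
\begin{equation}\label{eq:track}
V_{k+1}\le(1-c\beta_k)V_k+A\beta_kU_k+B\beta_k^2,\qquad\epsilon^x_{k+1}\le A(V_k+U_k)+B\beta_k.
\end{equation}
The theorem follows from one lemma for each level.

\begin{lemma}\label{lem:agents}
If $\beta_0\le\min\{1/2,m/(6L^2)\}$, then the agents in Algorithm~\ref{alg:one} track with constants that depend only on $m,L,H_\psi$.
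\end{lemma}

\begin{lemma}\label{lem:designer}
Let Assumptions~\ref{as:designer} and \ref{as:noise} hold, and let the designer follow \eqref{eq:designer} and \eqref{eq:steps} with $\beta_0\le1$. Suppose that the agents track with constants $c,A$ and that
\[
\tau:=\frac\alpha\beta\le\tau_0:=\min\Bigl\{\frac c\mu,\ \frac{\mu c}{96A^2H^2}\Bigr\}.
\]
Then $\epsilon^\theta_k=O(1/k)$ and $\epsilon^x_k=O(1/k)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:designer} with the constants of Lemma~\ref{lem:agents}, which do not depend on $\beta$ or $k_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:agents}}

Let $u_k=x_*(\bar\theta_k)$, $V_k=\E D_\psi(u_k,x_k)$ and $c=\min\{1,m/(4H_\psi)\}$. Recall that $\frac12\|u-x\|^2\le D_\psi(u,x)\le\frac{H_\psi}2\|u-x\|^2$. Put $u=u_{k+1}$, which is $\cF_k$-measurable. The optimality condition for $x_{k+1}$ gives
\begin{align*}
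D_\psi(u,x_{k+1})&\le D_\psi(u,x_k)+\beta_k\la\hat v_k,x_{k+1}-u\ra-D_\psi(x_{k+1},x_k)\\
&\le D_\psi(u,x_k)+\beta_k\la\hat v_k,x_k-u\ra+\tfrac12\beta_k^2\|\hat v_k\|^2.
\end{align*}
Stability at $\bar\theta_{k+1}$ and \eqref{eq:avg} yield
\[
\la v_{\theta_k}(x_k),x_k-u\ra\le-m\|x_k-u\|^2+L\rho_k\|x_k-u\|\le-\frac m2\|x_k-u\|^2+\frac{L^2}{2m}\rho_k^2.
\]
The constant $v_*=\max_{\theta\in\Theta}\|v_\theta(x_*(\theta))\|$ is finite by Lemma~\ref{lem:lip}, and
\[
\E[\|\hat v_k\|^2\mid\cF_k]\le\sigma^2+3v_*^2+3L^2\|x_k-u\|^2+3L^2\rho_k^2.
\]
Since $\frac32L^2\beta_k\le m/4$, these three bounds combine to
\begin{equation}\label{eq:md}
\E[D_\psi(u,x_{k+1})\mid\cF_k]\le(1-2c\beta_k)D_\psi(u,x_k)+\frac{L^2}m\beta_k\rho_k^2+\frac{\sigma^2+3v_*^2}2\beta_k^2.
\end{equation}
Next we move the reference point from $u$ to $u_k$. Since $\|u-u_k\|\le\kappa\beta_k\rho_k$,
\begin{align*}
D_\psi(u,x_k)&=D_\psi(u_k,x_k)+\la\nabla\psi(u_k)-\nabla\psi(x_k),u-u_k\ra+D_\psi(u,u_k)\\
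&\le D_\psi(u_k,x_k)+H_\psi\kappa\beta_k\rho_k\|u_k-x_k\|+\tfrac12H_\psi\kappa^2\beta_k^2\rho_k^2\\
&\le(1+c\beta_k)D_\psi(u_k,x_k)+\Bigl(\frac{H_\psi^2\kappa^2}{2c}+\frac{H_\psi\kappa^2}2\Bigr)\beta_k\rho_k^2.
\end{align*}
Substituting into \eqref{eq:md} gives the first inequality of \eqref{eq:track}, with the coefficient $A_0=L^2/m+H_\psi^2\kappa^2/(2c)+H_\psi\kappa^2/2$ in place of $A$. Moreover,
\[
\epsilon^x_{k+1}\le2\E\|x_{k+1}-u_{k+1}\|^2+2\kappa^2U_k\le4V_{k+1}+2\kappa^2U_k.
\]
Both inequalities therefore hold with $A=4+4A_0+2\kappa^2$. \qed

\subsection{Proof of Lemma~\ref{lem:designer}}

We have $\mu\alpha_k=\mu\tau\beta_k\le c\beta_k\le1$, and in particular $k_0\ge4$. Let $\theta'\in\Theta$ be $\cF_k$-measurable. Assumption~\ref{as:designer} and Young's inequality give
\[
\la g(\theta_k,x_{k+1}),\theta'-\theta_k\ra\le f_*(\theta')-f_*(\theta_k)-\frac\mu4\|\theta_k-\theta'\|^2+\frac{H^2}\mu\|x_{k+1}-x_*(\theta_k)\|^2.
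\]
Also, $\E\|\hat g_k\|^2\le\sigma^2+2M^2+2H^2\epsilon^x_{k+1}$. Since the projection is nonexpansive,
\begin{equation}\label{eq:basic}
\E\|\theta_{k+1}-\theta'\|^2\le\Bigl(1-\frac{\mu\alpha_k}2\Bigr)\E\|\theta_k-\theta'\|^2+2\alpha_k\E[f_*(\theta')-f_*(\theta_k)]+Z_k,
\end{equation}
where $Z_k=(4H^2/\mu)\alpha_k\epsilon^x_{k+1}+(\sigma^2+2M^2)\alpha_k^2$.

Define the nonnegative gaps $G_k=\E f_*(\theta_k)-f_*(\theta_*)$ and $\bar G_k=\E f_*(\bar\theta_k)-f_*(\theta_*)$. By convexity,
\begin{equation}\label{eq:r1}
\bar G_{k+1}\le(1-\beta_k)\bar G_k+\beta_kG_k.
\end{equation}
In particular, $\bar G_{k+1}-G_k\le\bar G_k$. Apply \eqref{eq:basic} first with $\theta'=\theta_*$, and then with $\theta'=\bar\theta_{k+1}$ and \eqref{eq:avg}. This gives
\begin{align}
\epsilon^\theta_{k+1}&\le(1-\mu\alpha_k/2)\epsilon^\theta_k-2\alpha_kG_k+Z_k,\label{eq:r2}\\
U_{k+1}&\le(1-\beta_k)U_k+2\alpha_k\bar G_k+Z_k.\label{eq:r3}
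\end{align}
Now set
\[
\mathcal L_k=2\epsilon^\theta_k+4\tau\bar G_k+U_k+\frac{V_k}{4A}.
\]
Add \eqref{eq:r1}--\eqref{eq:r3} and \eqref{eq:track} with the corresponding weights. The terms in $G_k$ cancel because $\tau\beta_k=\alpha_k$, leaving
\[
\mathcal L_{k+1}-\mathcal L_k\le-\mu\alpha_k\epsilon^\theta_k-2\alpha_k\bar G_k-\frac34\beta_kU_k-\frac{c\beta_k}{4A}V_k+3Z_k+C\beta_k^2.
\]
The second inequality of \eqref{eq:track} and the bound on $\tau$ give $3Z_k\le\frac{c}{8A}\beta_k(V_k+U_k)+C\beta_k^2$. Hence
\[
\mathcal L_{k+1}-\mathcal L_k\le-\frac{\mu\alpha_k}2(2\epsilon^\theta_k)-\frac{\beta_k}2(4\tau\bar G_k+U_k)-\frac{c\beta_k}2\cdot\frac{V_k}{4A}+C\beta_k^2\le-\frac{\mu\alpha_k}2\mathcal L_k+C\beta_k^2.
\]
Since $\mu\alpha_k/2=2/\bar k$, Lemma~\ref{lem:rec} gives $\mathcal L_k=O(1/k)$. This bounds $\epsilon^\theta_k$, and \eqref{eq:track} then bounds $\epsilon^x_{k+1}$. \qed

\section{Proof of Theorem~\ref{thm:simplex}}\label{app:simplex}

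For $x\in\cX$ and $x'\in\cX_\nu$, Pinsker's inequality and $\log t\le t-1$ give
\begin{equation}\label{eq:kl}
\frac12\|x-x'\|^2\le\KL(x\|x')\le\sum_j\frac{(x_j-x_j')^2}{x_j'}\le\frac1\nu\|x-x'\|^2.
\end{equation}
Define
\[
T_\theta(y)=\Pi y+\eta v_\theta(\Pi y),\qquad y_*(\theta)=x_*(\theta)+\eta v_\theta(x_*(\theta)).
\]
By \eqref{eq:vi}, $\Pi y_*(\theta)=x_*(\theta)$. By Lemma~\ref{lem:lip}, $y_*$ is $3\kappa$-Lipschitz. We use two lemmas. The first says that $T_\theta$ contracts toward $y_*(\theta)$, even without monotonicity. The second says that the strategy stays close to the projected score.

\begin{lemma}\label{lem:contract}
With $c=\omega/10$, we have $\|T_\theta(y)-y_*(\theta)\|\le(1-c)\|y-y_*(\theta)\|$ for all $y\in\R^d$.
\end{lemma}

\begin{lemma}\label{lem:mw}
Algorithm~\ref{alg:two} satisfies $\E\|x_k-\Pi y_k\|^2\le C\beta_k$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
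We keep the notation of Appendix~\ref{app:main} and verify \eqref{eq:track}. Let $a_k=\|y_k-y_*(\bar\theta_k)\|$, $V_k=\E a_k^2$ and $\ell_k=\|x_k-\Pi y_k\|$. Since $\eta L\le1$,
\[
\|x_k+\eta v_{\theta_k}(x_k)-T_{\bar\theta_k}(y_k)\|\le2\ell_k+\rho_k.
\]
By \eqref{eq:avg}, $\|y_*(\bar\theta_{k+1})-y_*(\bar\theta_k)\|\le3\kappa\beta_k\rho_k$. So \eqref{eq:score} and Lemma~\ref{lem:contract} give
\[
\bigl\|\E[y_{k+1}\mid\cF_k]-y_*(\bar\theta_{k+1})\bigr\|\le(1-c\beta_k)a_k+\beta_k(2\ell_k+4\kappa\rho_k).
\]
Square this using convexity, and add the conditional variance of $y_{k+1}$:
\[
V_{k+1}\le(1-c\beta_k)V_k+\frac{32\kappa^2}c\beta_kU_k+\frac8c\beta_k\E\ell_k^2+\eta^2\sigma^2\beta_k^2.
\]
The last two terms are at most $C\beta_k^2$ by Lemma~\ref{lem:mw}. Since $\Pi$ is nonexpansive, we also have
\[
\epsilon^x_{k+1}\le3\E\ell_{k+1}^2+3V_{k+1}+3\kappa^2U_k.
\]
Thus the agents track with $c=\omega/10$ and $A=99\kappa^2/c$, and Lemma~\ref{lem:designer} gives the first two rates.

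By \eqref{eq:kl}, the KL gap is at most $\epsilon^x_{k+1}/\nu_{k+1}=O(k^{-1/2})$. The same argument applies to any reference point in $\cX$ within distance $O(k^{-1/2})$ of $x_*(\theta_k)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:contract}}

Drop $\theta$ from the notation, and write $p=\Pi y$ and $u=x_*$. Expanding the square and using Assumption~\ref{as:game}, we get
\begin{align*}
\|T(y)-y_*\|^2&=\|p-u\|^2+2\eta\la v(p),p-u\ra+2\eta\la v(u),u-p\ra+\eta^2\|v(p)-v(u)\|^2\\
&\le(1-\omega)\|p-u\|^2+2\eta\la v(u),u-p\ra.
\end{align*}
The projection satisfies $\la y-p,p-u\ra\ge0$, so $\la y-y_*,p-u\ra\ge\|p-u\|^2+\eta\la v(u),u-p\ra$. Therefore
\[
\|y-y_*\|^2\ge2\la y-y_*,p-u\ra-\|p-u\|^2\ge\|p-u\|^2+2\eta\la v(u),u-p\ra.
\]
Together, these give $\|T(y)-y_*\|^2\le\|y-y_*\|^2-\omega\|p-u\|^2$. The Lipschitz condition gives $\|T(y)-y_*\|\le2\|p-u\|$. Hence $(1+\omega/4)\|T(y)-y_*\|^2\le\|y-y_*\|^2$. The claim follows from $(1-\omega/10)^2(1+\omega/4)\ge1$. \qed

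\subsection{Proof of Lemma~\ref{lem:mw}}

Write $\Pi_\nu=\Pi_{\cX_\nu}$. For $x\in\cX_\nu$, define
\[
Q(x,y,\nu)=\tfrac12\|x-y\|^2-\tfrac12\dist(y,\cX_\nu)^2\ \ge\ \tfrac12\|x-\Pi_\nu y\|^2.
\]
The floors decrease, so $x_k\in\cX_{\nu_k}\subseteq\cX_{\nu_{k+1}}$. Since $v$ is bounded on $\Theta\times\cX$, the vectors $x_k+\eta\hat v_k$ have bounded second moments. By \eqref{eq:score} and convexity, $\E\|y_k\|^2\le C$ and $\E\|y_{k+1}-y_k\|^2\le C\beta_k^2$. We change the three arguments of $Q$ in turn, writing $\nu=\nu_{k+1}$.

\emph{The floor.} The set $\cX_\nu$ is the image of $\cX$ under the map $z^i\mapsto\nu\mathbf 1+(1-d^i\nu)z^i$. Since $\|\mathbf 1-d^iz^i\|\le d^i$, every point of $\cX_\nu$ is within $d(\nu_k-\nu)$ of $\cX_{\nu_k}$. Hence
\begin{equation}\label{eq:q1}
Q(x_k,y_k,\nu)\le Q(x_k,y_k,\nu_k)+d(\nu_k-\nu)(\|y_k\|+\sqrt d).
\end{equation}

\emph{The score.} The gradient of $Q(x,\cdot,\nu)$ is $\Pi_\nu y-x$. It is $1$-Lipschitz and has norm at most $\sqrt{2Q}$. By Young's inequality,
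\begin{equation}\label{eq:q2}
Q(x_k,y_{k+1},\nu)\le\Bigl(1+\frac\nu4\Bigr)Q(x_k,y_k,\nu)+\frac3\nu\|y_{k+1}-y_k\|^2.
\end{equation}

\emph{The strategy.} Let $\varphi(x)=\frac12\|x-y_{k+1}\|^2$ and $p=\Pi_\nu y_{k+1}$. By \eqref{eq:kl} and \eqref{eq:mw}, every $z\in\cX_\nu$ satisfies
\begin{align*}
\varphi(x_{k+1})&\le\varphi(x_k)+\la\nabla\varphi(x_k),x_{k+1}-x_k\ra+\KL(x_{k+1}\|x_k)\\
&\le\varphi(x_k)+\la\nabla\varphi(x_k),z-x_k\ra+\|z-x_k\|^2/\nu.
\end{align*}
Take $z=x_k+\frac\nu2(p-x_k)$ and use $\la\nabla\varphi(x_k),p-x_k\ra=\varphi(p)-\varphi(x_k)-\frac12\|p-x_k\|^2$. The terms in $\|p-x_k\|^2$ cancel, so
\begin{equation}\label{eq:q3}
Q(x_{k+1},y_{k+1},\nu)\le(1-\nu/2)\,Q(x_k,y_{k+1},\nu).
\end{equation}

Let $Q_k=\E Q(x_k,y_k,\nu_k)$, $j=k+1$ and $a=1/(6d)$. Both $\nu_k-\nu_{k+1}$ and $\beta_k^2/\nu_{k+1}$ are $O(j^{-3/2})$, and $\nu_{k+1}/4\ge a/\sqrt j$. So \eqref{eq:q1}--\eqref{eq:q3} give
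\[
Q_{k+1}\le(1-a/\sqrt j)\,Q_k+Cj^{-3/2}.
\]
If $Q_k\le C'/j$ with $C'\ge2C/a$ and $\sqrt j\ge2/a$, then $Q_{k+1}\le C'(1/j-1/j^2)\le C'/(j+1)$. Choosing $C'$ to cover the finitely many earlier indices proves $Q_k\le C'/(k+1)$.

It remains to compare $\Pi_\nu y$ with $\Pi y$. On one simplex, their coordinates are $\max\{\nu,y_j-\lambda_\nu\}$ and $\max\{0,y_j-\lambda_0\}$ for some thresholds $\lambda_\nu,\lambda_0$. Both vectors sum to one, which forces $\lambda_\nu\ge\lambda_0$. Thus $[\Pi_\nu y]_j\le[\Pi y]_j+\nu$, and the $\ell_1$ distance on this simplex is at most $2d^i\nu$. It follows that $\|\Pi_\nu y-\Pi y\|\le2d\nu$, and so
\[
\E\|x_k-\Pi y_k\|^2\le4Q_k+8d^2\nu_k^2\le C\beta_k.\tag*{\qed}
\]

\section{Proofs of the Lower Bounds}\label{app:lower}

All examples are built from an agent with two coordinates and payoff
\begin{equation}\label{eq:example}
v_\theta(x)=(a+\varepsilon\theta,\ 1-a-\varepsilon\theta)-x,\qquad\Theta=[-1,1],\qquad0\le\varepsilon\le1/4.
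\end{equation}
It is strongly monotone and satisfies Assumption~\ref{as:game} with $m=L=1$. On $\R^2$, the first coordinate of the equilibrium is $a+\varepsilon\theta$. On the simplex, it is this number clipped to $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:lower}}

We use Le Cam's two-point method \citep{tsybakov}. Let the noise be $\mathcal N(0,I_2/2)$ and let $\delta=1/(2\sqrt k)\le1/16$. Consider two problems that differ only in $a$, by the amount $\delta$. By the chain rule, the laws of their transcripts have KL divergence $2k\delta^2=1/2$. By Pinsker's inequality, their total variation distance is at most $1/2$.

Suppose that a real parameter differs by $\Delta$ between the two problems. Under one of them, any estimate misses it by at least $\Delta/2$ with probability at least $1/4$. Its mean squared error is then at least $\Delta^2/16$.

(a) Take $\varepsilon=1/4$, $a\in\{1/2,1/2+\delta\}$, $f=(\theta^2+x_1^2)/2$ and $g=\theta+x_1/4$. The equilibrium is never clipped, and Assumption~\ref{as:designer} holds with $\mu=H=1$ and $M=2$. We have $\theta_*=-4a/17$, so $\Delta=4\delta/17$. For the equilibrium gap, take $\varepsilon=0$, $a\in\{0,\delta\}$, $f=\theta^2/2$ and $g=\theta$. Then $\hat x_1$ estimates $a$, and $\Delta=\delta$.

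(b) Use the last pair of problems. The KL divergence dominates the squared Hellinger distance, so $\KL(x_*\|\hat x)\ge(\sqrt a-\sqrt{\hat x_1})^2$. For the parameter $\sqrt a$, we have $\Delta=\sqrt\delta$.

(c) Take $\varepsilon=\sqrt\delta$, $a\in\{0,\varepsilon^2\}$ and $f=\theta^2/2+x_1$. For $\|b\|\le1/2$, clipping at $1$ never occurs, so
\[
F(\theta,b)=\frac{\theta^2}2+\max\Bigl\{0,\ a+\varepsilon\theta+\frac{b_1-b_2}2\Bigr\}.
\]
Thus Assumption~\ref{as:support} holds with $\mu=1$, $r=1/2$ and $L_f=2$. The optimal incentive is $0$ for $a=0$ and $-\varepsilon$ for $a=\varepsilon^2$. Hence $\Delta=\sqrt\delta$. \qed

The first pair in (a) also satisfies the hypotheses of Theorem~\ref{thm:support}(ii), with $r=1/8$. That rate is therefore optimal too.

\subsection{Proof of Proposition~\ref{prop:raw}}

Take two non-interacting agents of the form \eqref{eq:example} with $\varepsilon=0$, and let $f=\theta^2/2$ and $g=\theta$. Agent 1 has $a=0$ and no noise. Agent 2 has $a=1/2$, and independent uniform signs are added to its first payoff. Put
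\[
q_k=[x^1_k]_1,\qquad u_k=2[x^2_k]_1-1,\qquad s_k=\E u_k^2.
\]
Then $\epsilon^x_k=2q_k^2+s_k/2$. Suppose, for a contradiction, that $h_k=\sup_{j\ge k}(q_j^2+s_j)$ is $o(k^{-2/3})$.

\emph{Agent 1 needs long steps.} The multiplicative step sends $q_k\le1/2$ to some $q'\in[q_ke^{-2\beta_kq_k},q_k]$, and $q_{k+1}=q'+\nu_k(1/2-q')$. Hence $1/q_{k+1}\le1/q_k+4\beta_k$, so that
\begin{equation}\label{eq:slow}
1/q_k\le2+4\sum_{j<k}\beta_j.
\end{equation}
Also $\nu_k\le2q_{k+1}\to0$. For large $k$, we have $q'\le1/4$, and therefore
\begin{equation}\label{eq:nu}
\nu_k\le4(q_{k+1}-q_k)+8\beta_kq_k^2.
\end{equation}

\emph{Agent 2 needs short steps.} Let $\ell$ be its log-odds, so that $u_k=\tanh(\ell/2)$. The multiplicative step sends $\ell$ to $\ell'\pm\beta_k$, where $\ell'=\ell-\beta_ku_k$. The function $\phi(t)=\tanh^2(t/2)$ satisfies $\phi''\ge1/2-2\phi$. Since $\tanh(t/2)$ is $1/2$-Lipschitz, we have $\phi(\ell')\ge(1-\beta_k)u_k^2$, and $\phi\le(|u_k|+\beta_k)^2$ on $[\ell'-\beta_k,\ell'+\beta_k]$. Taylor's theorem and $\beta_k\le1/4$ give
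\[
\frac{\phi(\ell'+\beta_k)+\phi(\ell'-\beta_k)}2\ge(1-\beta_k)u_k^2+\frac{\beta_k^2}4-\beta_k^2(|u_k|+\beta_k)^2\ge(1-2\beta_k)u_k^2+\frac{\beta_k^2}8.
\]
Mixing multiplies $u$ by $1-\nu_k$. So for large $k$,
\[
s_{k+1}\ge s_k-2(\beta_k+\nu_k)s_k+\beta_k^2/16.
\]
Sum this from $k$ to $K$. Using $s_j\le1$ and \eqref{eq:nu} for the terms $\nu_js_j$, we get
\[
\frac1{16}\sum_{j=k}^K\beta_j^2\le s_{K+1}+8q_{K+1}+18\sum_{j=k}^K\beta_jh_j.
\]
Apply Young's inequality and let $K\to\infty$. This gives $\sum_{j\ge k}\beta_j^2\le C\sum_{j\ge k}h_j^2=o(k^{-1/3})$. By Cauchy--Schwarz on dyadic blocks, $\sum_{j<k}\beta_j=o(k^{1/3})$. Then \eqref{eq:slow} gives $k^{1/3}q_k\to\infty$, which contradicts $q_k^2\le h_k$. \qed

\section{Proof of Theorem~\ref{thm:support}}\label{app:support}

By strong monotonicity, $x(\theta,\cdot)$ is $(1/m)$-Lipschitz, and so $F(\theta,\cdot)$ is $(L_f/m)$-Lipschitz. The inverse in \eqref{eq:surrogate} has norm at most $1/m$, so $\|g\|\le M:=L_f(1+\kappa)$. Define the shift
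\[
b_k=w_k+(x_k-x_{k+1})/\eta-v_{\theta_k}(x_{k+1}).
\]
The projection step says exactly that $v_{\theta_k}(x_{k+1})+b_k\in N_\cX(x_{k+1})$. In other words, $x_{k+1}=x(\theta_k,b_k)$. We use two lemmas.

\begin{lemma}\label{lem:shift}
We have $\E\|b_k\|^2\le C/\bar k$.
\end{lemma}

\begin{lemma}\label{lem:sub}
Let $\theta\in\Theta$, $\|b\|<r$ and $x=x(\theta,b)$. For all $\theta'\in\Theta$,
\[
F(\theta',b)\ge F(\theta,b)+\la g(\theta,x),\theta'-\theta\ra+\frac\mu2\|\theta'-\theta\|^2.
\]
Under the hypotheses of Theorem~\ref{thm:support}(ii), $F$ agrees near $(\theta_*,0)$ with a function that has a Lipschitz gradient.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Lemma~\ref{lem:shift} gives $\epsilon^x_{k+1}\le\E\|b_k\|^2/m^2=O(1/k)$. For the optimality gap, define
\[
\Gamma(\theta,b)=F(\theta,0)-F(\theta,b)-F(\theta_*,0)+F(\theta_*,b).
\]
Then $|\Gamma(\theta,b)|\le2L_f\|b\|/m$. We claim that
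\begin{equation}\label{eq:corr}
\la g(\theta_k,x_{k+1}),\theta_k-\theta_*\ra\ge\mu\|\theta_k-\theta_*\|^2-|\Gamma(\theta_k,b_k)|-C\|b_k\|^2.
\end{equation}
If $\|b_k\|<r$, this follows from Lemma~\ref{lem:sub} and $f_*(\theta_k)-f_*(\theta_*)\ge\frac\mu2\|\theta_k-\theta_*\|^2$. If $\|b_k\|\ge r$, it holds with $C=(MR+\mu R^2)/r^2$, where $R$ is the diameter of $\Theta$. Expanding the designer's step and using \eqref{eq:corr} and Lemma~\ref{lem:shift}, we obtain
\begin{equation}\label{eq:final}
\epsilon^\theta_{k+1}\le(1-2\mu\alpha_k)\epsilon^\theta_k+2\alpha_k\E|\Gamma(\theta_k,b_k)|+C\bar k^{-2}.
\end{equation}

(i) Lemma~\ref{lem:shift} gives $\E|\Gamma(\theta_k,b_k)|\le C\bar k^{-1/2}$. Apply Lemma~\ref{lem:rec} to \eqref{eq:final} with $p=1/2$. Every constant used so far depends only on the quantities listed in the theorem.

(ii) By Lemma~\ref{lem:sub}, there is $r'>0$ such that $|\Gamma(\theta,b)|\le C\|b\|\|\theta-\theta_*\|$ whenever $\|\theta-\theta_*\|+\|b\|\le r'$. Outside this region,
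\[
|\Gamma(\theta,b)|\le\frac{2L_f}{m}\|b\|\le\frac{2L_f}{mr'}\|b\|\bigl(\|\theta-\theta_*\|+\|b\|\bigr).
\]
In both cases, $|\Gamma(\theta,b)|\le\frac\mu2\|\theta-\theta_*\|^2+C\|b\|^2$. Then \eqref{eq:final} becomes $\epsilon^\theta_{k+1}\le(1-\mu\alpha_k)\epsilon^\theta_k+C\bar k^{-2}$, and Lemma~\ref{lem:rec} applies with $p=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shift}}

Let $e_k=w_k-v(z_k)$, $E_k=\E\|e_k\|^2$ and $S_k=\E\|x_{k+1}-x_k\|^2$. Let $\cF_k$ contain the history before $\hat v_k$ and $t_k$ are drawn, so that $z_{k+1}$ is $\cF_k$-measurable. We have
\[
e_{k+1}=(1-\beta_k)e_k+\beta_k\xi_k+\zeta_k,\qquad\zeta_k=J_k(z_{k+1}-z_k)-\bigl(v(z_{k+1})-v(z_k)\bigr).
\]
By the fundamental theorem of calculus, $\E[\zeta_k\mid\cF_k]=0$. Hence $\E\|\zeta_k\|^2\le\E\|J_k(z_{k+1}-z_k)\|^2\le2L^2(S_k+M^2\alpha_k^2)$. Given $\cF_k$, the variables $\zeta_k$ and $\xi_k$ are independent, so
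\begin{equation}\label{eq:e}
E_{k+1}\le(1-\beta_k)^2E_k+2L^2S_k+2L^2M^2\alpha_k^2+\sigma^2\beta_k^2.
\end{equation}
Split $J_k$ into its blocks $J_k^\theta$ and $J_k^x$. The points projected in rounds $k+1$ and $k$ differ by
\[
(I+\eta J^x_k)(x_{k+1}-x_k)+\eta J^\theta_k(\theta_{k+1}-\theta_k)+\eta\beta_k(\xi_k-e_k).
\]
Assumption~\ref{as:support} gives $\|I+\eta J^x_k\|\le\sqrt{1-\omega}\le1-\omega/2$. Since $\Pi$ is nonexpansive,
\[
\|x_{k+2}-x_{k+1}\|\le(1-\omega/2)\|x_{k+1}-x_k\|+M\alpha_k+\eta\beta_k\|\xi_k-e_k\|.
\]
Squaring by convexity and taking expectations, we get
\begin{equation}\label{eq:s}
S_{k+1}\le(1-\omega/2)S_k+\frac4\omega\bigl(M^2\alpha_k^2+\eta^2\beta_k^2(\sigma^2+E_k)\bigr).
\end{equation}
Let $W_k=E_k+(8L^2/\omega)S_k$. Combining \eqref{eq:e} and \eqref{eq:s} with $\eta^2L^2=\omega$ gives
\[
W_{k+1}\le\Bigl((1-\beta_k)^2+\frac{32}\omega\beta_k^2\Bigr)E_k+\Bigl(1-\frac\omega4\Bigr)\frac{8L^2}\omega S_k+C\bar k^{-2}\le(1-\beta_k)W_k+C\bar k^{-2},
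\]
where the last step uses $\beta_k\le\omega/40$. Since $\beta_k=2/\bar k$ and $W_0=\|v(z_0)\|^2$, Lemma~\ref{lem:rec} gives $W_k\le C/\bar k$. The claim follows from $\|b_k\|\le\|e_k\|+(L+1/\eta)\|x_{k+1}-x_k\|$. \qed

\subsection{Proof of Lemma~\ref{lem:sub}}

Let $\mathcal G$ be the smallest face of $\cX$ containing $x$, so that $x\in\ri\mathcal G$. Let $P$ be an orthonormal basis of its direction space. Since $\cX$ is a polytope, its normal cone is the same cone $N$ at every point of $\ri\mathcal G$, and $N$ spans $\ker P^\top$.

Suppose first that $v_\theta(x)+b\in\ri N$. Consider the equation
\[
P^\top\bigl(v_{\theta'}(x+Ph)+b'\bigr)=0
\]
in the unknown $h$. Its Jacobian at $(\theta',b',h)=(\theta,b,0)$ is $P^\top\nabla_xv\,P$, which is invertible. The implicit function theorem gives a continuously differentiable solution $h(\theta',b')$ near $(\theta,b)$. If $x$ is a vertex, the equation is void and we take $Ph=0$.

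For $(\theta',b')$ close to $(\theta,b)$, the point $x+Ph$ lies in $\ri\mathcal G$. Its shifted payoff lies in $\ker P^\top$ and is close to a point of $\ri N$, so it belongs to $N$. Thus $x+Ph=x(\theta',b')$ whenever $\theta'\in\Theta$. Differentiating the equation shows that $F(\cdot,b)$ has gradient $g(\theta,x)$ at $\theta$ along $\Theta$. Strong convexity then gives the stated inequality.

If $\nabla v$ and $\nabla f$ are Lipschitz, then $h$ and $f(\theta',x+Ph)$ have locally Lipschitz derivatives. Taking $(\theta,b)=(\theta_*,0)$ proves the last claim of the lemma.

In the general case, we only know that $v_\theta(x)+b\in N$. Choose $u\in\ri N$ and set $b_t=b+tu$ for small $t>0$. Then $\|b_t\|<r$ and $v_\theta(x)+b_t\in\ri N$, so $x=x(\theta,b_t)$. The first case gives the inequality for $b_t$ with the same vector $g(\theta,x)$, because $g$ does not depend on the shift. Letting $t\downarrow0$ and using the continuity of $F$ in $b$ completes the proof. \qed

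\end{document}
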